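\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\G}{\mathcal G}
\newcommand{\RG}{\mathcal R(\G)}
\newcommand{\hG}{\widehat{\G}}
\newcommand{\X}{\mathcal X}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\rVal}{\mathsf{rVal}}
\newcommand{\tVal}{\mathsf{tVal}}
\newcommand{\Wl}{W_{\mathsf{loc}}}
\newcommand{\We}{W_{\mathsf e}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}

\title{Robust Optimal Synthesis Beyond Divergent Weighted Timed Games}
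\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted timed game (WTG), a controller must reach a target at least cost against an environment. In the robust version, the environment also perturbs the delays of the controller, and the robust value is the limit of the optimal cost as the perturbation vanishes. Monmege, Parreaux and Reynier computed this value for acyclic games and for divergent games with no value $-\infty$. They left open the remaining divergent games, almost-divergent games and one-clock games.

We settle these three cases with one transfer theorem: the robust value is the exact value of an explicit game of the same class, with the same clocks. Hence the robust value problem is decidable for all one-clock and all divergent WTGs, and the robust value of almost-divergent WTGs can be approximated.

We then consider unrestricted WTGs. Nothing can be approximated there as long as the guards of the environment are exact. Once they carry the same uncertainty as the delays of the controller, no assumption on the number of clocks, the weights or the cycles is needed. Given any WTG and perturbations $p<p'$, we compute in exponential time a cost that a finite digital controller achieves under $p$ and that no strategy improves on under $p'$. In particular, the precision needed to meet a given budget can be approximated for every WTG, and this problem is \EXP-complete.
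\end{abstract}

\section{Introduction}

Weighted timed games~\cite{ABM04,BCFL04} are the standard model for optimal real-time control. They are played on a timed automaton~\cite{AD94} whose locations and transitions carry integer weights. Player \Min, the controller, wants to reach a target with a small accumulated weight. Player \Max, the environment, opposes her.

The value of such a game cannot be computed in general~\cite{BBR05,BBM06,BJM15}. With weights of both signs it cannot even be approximated~\cite{GO24}. Research has therefore concentrated on subclasses. The value problem is decidable for one-clock games~\cite{BLMR06,MPR22}, for divergent games~\cite{BCFL04,BMR23} and for two-clock almost-divergent games~\cite{Via26,GOVW25}. The value can be approximated for almost-divergent games~\cite{BJM15,BMR23}, and approximation under a time bound is the subject of~\cite{VO26}.

All these results let the controller act with infinite precision. Robust semantics remove this idealisation. In verification, one usually enlarges the guards~\cite{Puri00,DDMR08}. In synthesis, the \emph{conservative semantics}~\cite{SBMR13} lets the environment perturb each delay of the controller by a bounded amount, and the \emph{robust value} is the limit of the optimal cost as this bound tends to~$0$. Imprecision sometimes makes undecidable problems tractable~\cite{Fra99}, and one may hope that it does so here. Bouyer, Markey and Sankur~\cite{BMS13} showed, however, that the robust value problem is undecidable for games, while it is $\mathsf{PSPACE}$-complete for one player. For a different semantics and a fixed perturbation, a class of one-clock games is solved in~\cite{GKMT15}.

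The closest work is that of Monmege, Parreaux and Reynier~\cite{MPR24}. By running value iteration with a symbolic perturbation, they compute the robust value of acyclic games, and of divergent games in which no configuration has value $-\infty$. They ask whether the last restriction can be lifted, whether the robust value of almost-divergent games can be approximated, and whether one-clock games can be solved. The last case resists the natural encoding of perturbations, which needs a second clock. Behind these questions lies a broader one: can robust optimal controllers be synthesised without restricting the game at all?

We answer the three questions positively, and we give a setting in which the broader one has a positive answer too. The argument has four steps.
\begin{enumerate}
\item In the conservative semantics, even the value under a fixed perturbation cannot be approximated. The reason is that the environment keeps infinitely precise guards. This leads us to the \emph{tolerant semantics}, in which these guards are enlarged as well.
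\item In the tolerant semantics, \emph{every} WTG reduces to a finite game, at the price of an arbitrarily small change in the perturbation. There is no error on the weight, however long the plays are.
\item For every WTG, as the perturbation vanishes, the tolerant value tends to the exact value of the game obtained by opening the guards of \Min{} and closing those of \Max.
\item Applied to the region game, this operation yields the robust value of~\cite{MPR24} for one-clock, time-bounded and almost-divergent games, and for all games with non-negative weights. The known algorithms for exact values then apply.
\end{enumerate}

Several ingredients come from earlier work. Enlarging the guards of one side while restricting those of the other appears, without weights, in~\cite{LLTW14}. Step~2 combines digitisation~\cite{HMP92} with the fact that weights along a path are optimised at corners~\cite{BBBR07}. What is new is that a controller with a small margin can perform this rounding during the play. Step~3 uses the relaxed limits of Barles and Perthame~\cite{BP87}. Closing regions is classical for one clock~\cite{BLMR06,MPR22}, and keeping the controller away from punctual regions is used for one player in~\cite{BMS13}.

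Section~\ref{sec:def} defines the games and their semantics. Section~\ref{sec:results} states the results and carries out step~1. Sections~\ref{sec:grid}, \ref{sec:limit} and~\ref{sec:classes} are devoted to steps 2, 3 and~4.

\section{Perturbations in weighted timed games}\label{sec:def}

Let $\X$ be a finite non-empty set of clocks. For a valuation $\nu\colon\X\to\mathbb R_{\geq0}$, we write $\nu+t$ for the valuation after a delay $t$, and $\nu[Y:=0]$ for the valuation after resetting the clocks of $Y$. A \emph{guard} is a conjunction of constraints $x\bowtie c$ with ${\bowtie}\in\{<,\leq,\geq,>\}$ and $c\in\mathbb N$. An equality stands for two inequalities.

\begin{definition}
A \emph{weighted timed game} $\G$ consists of a finite set of locations $L=L_{\Min}\uplus L_{\Max}\uplus L_T$, an initial location $\ell_0$, a set of clocks $\X$, a finite set $\Delta$ of transitions $(\ell,g,Y,\ell')$ with $g$ a guard and $Y\subseteq\X$, and a weight function $\wt\colon L\uplus\Delta\to\mathbb Z$. The locations of $L_T$ are the targets. They have weight $0$ and no outgoing transition.
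\end{definition}

Numbers are written in binary. Throughout, we make the customary assumption~\cite{BJM15,BMR23,MPR24} that clocks are bounded: for some $M\geq1$, every guard contains, for each clock, an upper bound with constant at most $M$. We let $\Wl=\max_\ell|\wt(\ell)|$ and $\We=M\Wl+\max_\delta|\wt(\delta)|$.

A \emph{configuration} is a pair $(\ell,\nu)$. A \emph{step} from it consists of a transition $\delta=(\ell,g,Y,\ell')$ and a delay $t\geq0$. It leads to $(\ell',(\nu+t)[Y:=0])$ and has weight $t\,\wt(\ell)+\wt(\delta)$. A \emph{play} is a sequence of consecutive steps, and the weight $\wt(\rho)$ of a finite play $\rho$ is the sum of the weights of its steps. The semantics differ in the way steps are chosen.

\begin{definition}
In the \emph{exact semantics}, the owner of $\ell$ chooses $(\delta,t)$ with $\nu+t\models g$.

In the \emph{conservative semantics} with perturbation $p\geq0$, \Max{} moves as in the exact semantics. \Min{} \emph{proposes} a pair $(\delta,t)$ such that $\nu+t'\models g$ for all $t'\in[t,t+2p]$, and \Max{} picks the actual delay in this interval.

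The \emph{tolerant semantics} with perturbation $p>0$ is the conservative semantics in which the guards of \Max{} are \emph{relaxed}. Their constraints are first made non-strict. Then $x\geq c$ becomes $x\geq c-2p$ and, for $c>0$, $x\leq c$ becomes $x\leq c+2p$.
\end{definition}

The conservative semantics is the one of~\cite{MPR24}. The tolerant semantics expresses that the timing of the environment is also known only approximately. Constraints $x\leq0$ are left alone because they serve to model instantaneous choices.

A \emph{strategy} of \Min{} is a partial map from finite plays ending in $L_{\Min}$ to legal choices. Its \emph{outcomes} from a configuration are the maximal plays that conform to it. The payoff of an outcome is its weight if it reaches a target, and $+\infty$ otherwise, with one exception. In the tolerant semantics, an outcome that ends in $L_{\Max}$ has payoff $-\infty$: there the environment is \emph{stuck}, and has failed to meet even its relaxed specification. A strategy \emph{guarantees} $\lambda\in\mathbb R$ if all its outcomes have payoff at most $\lambda$. The \emph{value} of a configuration is the infimum of the numbers that \Min{} can guarantee from it.

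We write $\Val$, $\rVal^p$ and $\tVal^p$ for the values in the three semantics. The game is added as a subscript when needed, and the configuration is omitted when it is $(\ell_0,\mathbf 0)$. A strategy that guarantees $\lambda$ under some perturbation still does under a smaller one. So $\rVal^p$ and $\tVal^p$ are non-decreasing in $p$, and the \emph{robust value}
\[
\rVal=\lim_{p\to0^+}\rVal^p
\]
exists. A game is \emph{non-blocking} if \Max{} is never stuck along an exact play from $(\ell_0,\mathbf 0)$. In such a game, every conservative outcome is a tolerant outcome with the same payoff, so $\rVal^p\leq\tVal^p$.

\begin{remark}\label{rem:inst}
Say that \Max{} is \emph{instantaneous} if each of his locations is entered with some clock $z$ at zero, and has at least one outgoing transition, all of them guarded only by $z\leq0$ and the bounds $x\leq M$. The environment then perturbs delays and resolves discrete choices, but never lets time elapse by itself. This includes the games in which \Max{} owns no location. For these games the relaxation has no effect, and $\tVal^p=\rVal^p$.
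\end{remark}

\section{Deciding and approximating robust values}\label{sec:results}

\noindent\textbf{Infinitesimal perturbations.}
The \emph{robust value problem} asks whether $\rVal\leq\lambda$, for a given game and threshold. Our first theorem reduces it to the exact problem. The classes that it mentions are recalled in Section~\ref{sec:classes}.

\begin{theorem}\label{thm:transfer}
From a WTG $\G$, one can build in exponential time a WTG $\hG$ with the same clocks such that $\rVal_\G\leq\Val_{\hG}$. We have
\[
\rVal_\G=\Val_{\hG}
\]
whenever $\G$ has one clock, or is almost-divergent, or is time-bounded, or has non-negative weights. Each of these four properties, as well as divergence, passes from $\G$ to $\hG$.
\end{theorem}

The exact value problem is decidable, with arbitrary weights, for one-clock WTGs~\cite{MPR22}, divergent WTGs~\cite{BMR23} and two-clock almost-divergent WTGs~\cite{Via26,GOVW25}. For almost-divergent WTGs, one can decide whether the exact value is $+\infty$ or $-\infty$, and otherwise approximate it to any precision~\cite{BMR23}. We obtain the answers to the three questions of~\cite{MPR24}.

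\begin{corollary}\label{cor:classes}
The robust value problem is decidable for all one-clock WTGs, all divergent WTGs and all two-clock almost-divergent WTGs. For almost-divergent WTGs with any number of clocks, one can decide whether the robust value is $+\infty$ or $-\infty$, and otherwise approximate it to any precision.
\end{corollary}

\smallskip
\noindent\textbf{An obstacle in unrestricted games.}
In the conservative semantics some restriction is necessary, even for approximation under a fixed perturbation. The reduction below uses the familiar scheme of simulation and challenge~\cite{BBM06,BMS13}, with restarts as in~\cite{BCR14}.

\begin{proposition}\label{prop:obstacle}
From a deterministic two-counter machine, one can build a non-blocking WTG with non-strict guards such that, for every $p\in[0,\frac12]$, we have $\rVal^p=-\infty$ if the machine halts, and $\rVal^p=0$ otherwise.
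\end{proposition}

\begin{proof}
There are two banks of three clocks, and $M=11$. Unspecified weights are $0$. The initial location belongs to \Min{} and is always entered with all clocks at zero. Within one time unit, she either moves to the target, or resets all clocks and starts a simulation.

A simulation consists of rounds $0,1,2,\dots$, which use the two banks alternately. A round with bank $z_1,z_2,z_3$ starts with a reset of $z_1$. Then \Max{} takes three transitions. The first has guard $z_1\leq1$ and resets $z_2$, the second has guard $z_2\leq1$ and resets $z_3$, and the third has guard $z_1=2$. In round $k$, the first two delays $u',v'\in[0,1]$ are meant to be $2^{-c_1}$ and $2^{-c_2}$, where $c_1,c_2$ are the counters after $k$ instructions. If the $k$th instruction is a zero test, \Max{} also announces its result.

Let $u,v$ be the corresponding delays of the previous round. Correctness of the round is expressed by the vanishing of a few affine forms. For an instruction on the first counter, they are $v'-v$ together with
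\[
2u'-u\ \text{ (increment)},\qquad u'-2u\ \text{ (non-zero, decrement)},\qquad u-1\text{ and }u'-u\ \text{ (zero)}.
\]
The second counter is symmetric. In round $0$ the forms are $u'-1$ and $v'-1$.

Next, under the guard $z_1\leq3$, \Min{} either accepts the round or challenges it. If she accepts, \Max{} starts the next round when $z_1=3$. If the halting state has been reached, he returns instead to the initial location, with weight $-1$. If she challenges, she picks a form $f$ of the round or its opposite. Then \Max{} takes one transition with guard $z=6$ for each clock $z$ of the previous round (if any) and of the current one, in the order in which they were reset. The delays $u,v,u',v'$ reappear among the delays of these transitions. We use the coefficients of $f$ as location weights and its constant term as a transition weight, so that the challenge has weight $f(u,v,u',v')$. The play then returns to the initial location. All decisions of \Min{} are available when $2p\leq1$.

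If the machine does not halt, \Max{} simulates it faithfully. Every challenge has weight $0$, and the value is $0$.

Suppose that it halts after $N$ instructions, and let $\gamma=2^{-N-4}$. \Min{} challenges as soon as she can obtain a weight at most $-\gamma$. As long as she does not, and the announcements are right, the errors $e_k$ on the two delays satisfy $e_0<\gamma$ and $e_{k+1}<2e_k+\gamma$. Hence $e_k<1/8$ for $k\leq N$. A first wrong announcement then gives $u-1\leq-3/8$ or $u'-2u\leq-3/4$, and is challenged. So every simulation ends, with weight at most $-\gamma$, and \Min{} can repeat it as often as she wishes.
\end{proof}

\smallskip
\noindent\textbf{Positive perturbations in unrestricted games.}
This reduction relies on \Max{} meeting the guards $z=6$ exactly. Our second theorem shows that exact guards for the environment are the only obstacle.

A \emph{digital controller of period $h$} is a strategy given by a finite table. It observes only the transitions taken so far and, for each of their dates $\tau$, the integer $\lfloor\tau/h\rfloor$. It answers with a transition and a date in $h\mathbb N$ at which it proposes to take it.

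\begin{theorem}\label{thm:all}
Given any WTG and rationals $0<p<p'$, one can compute in exponential time some $D\in\mathbb Q\cup\{-\infty,+\infty\}$ such that
\[
\tVal^p\;\leq\;D\;\leq\;\tVal^{p'}.
\]
For every rational $\lambda\geq D$, one can construct a digital controller of period $(p'-p)/2$ that guarantees $\lambda$ in the tolerant semantics with perturbation $p$.
\end{theorem}

Thus a finite digital controller does as well as every strategy with unbounded memory and exact observations that faces a slightly larger perturbation. For a budget $\lambda$, let
\[
\mathsf{prec}(\lambda)=\sup\big(\{0\}\cup\{p\in(0,M]\mid\tVal^p\leq\lambda\}\big)
\]
be the amount of imprecision that this budget allows.

\begin{corollary}\label{cor:prec}
\begin{enumerate}
\item Given any WTG and rationals $\lambda$ and $\eta>0$, one can compute $\mathsf{prec}(\lambda)$ within $\eta$ in exponential time. This problem is \EXP-hard.
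\item For every WTG, $\tVal^p$ can be computed to any precision at every $p>0$ where the function $p\mapsto\tVal^p$ is finite and continuous. This function has at most countably many discontinuities.
\end{enumerate}
\end{corollary}

By Remark~\ref{rem:inst}, when \Max{} is instantaneous, the algorithms of Theorem~\ref{thm:all} and Corollary~\ref{cor:prec} apply to the conservative semantics itself.

\section{A finite game to compute tolerant values}\label{sec:grid}

Fix $0<p<p'$, and let $h=(p'-p)/2$ and $q=p+h$. The \emph{grid game} is the tolerant semantics with perturbation $q$, started in $(\ell_0,\mathbf 0)$, in which all proposed and all actual delays must belong to $h\mathbb N$. A proposal $(\delta,t)$ must still satisfy the guard on the whole real interval $[t,t+2q]$. Let $D$ be the value of the grid game.

This game has at most $|L|\,((M+2q)/h+1)^{|\X|}$ configurations. Its weights become integers of exponential magnitude after multiplication by the denominator of $h$. It is a finite min-cost reachability game, once a stuck \Min{} is replaced by a sink, and a stuck \Max{} by a vertex of \Min{} with a negative loop and an exit to a target. By~\cite{BGHM17}, the values of such a game lie in $\mathbb Z\cup\{\pm\infty\}$ and can be computed in time polynomial in its size and its largest absolute weight. Moreover, a strategy guaranteeing any given finite bound that is at least the value can be computed. Hence $D$ is computable in exponential time.

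\begin{lemma}\label{lem:upper}
$D\leq\tVal^{p'}$.
\end{lemma}

\begin{proof}
Let $\chi$ guarantee $\lambda$ under the perturbation $p'=q+h$. When $\chi$ proposes $(\delta,t)$, let \Min{} propose $(\delta,t^*)$ in the grid game, with $t^*=h\lceil t/h\rceil$. This is legal because $[t^*,t^*+2q]\subseteq[t,t+2p']$. Every move of \Max{} in the grid game is also legal under $p'$. So every outcome in the grid game is an outcome of $\chi$ or ends with \Max{} stuck. Hence $D\leq\lambda$.
\end{proof}

For the other inequality, rounding dates in a fixed direction would create an error on the weight at each step, and these errors would add up. We round them instead in the direction that is worst for \Min. Consider a play through locations $\ell_0,\dots,\ell_n$, with $\ell_n\in L_T$, that takes $\delta_1,\dots,\delta_n$ at dates $\tau_1\leq\dots\leq\tau_n$. We put $\tau_0=0$ and regard all clocks as reset at index $0$. Summation by parts shows that the weight of this play is
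\begin{equation}\label{eq:abel}
\sum_{i=1}^n\wt(\delta_i)+\sum_{i=1}^n c_i\tau_i,\qquad\text{where }c_i=\wt(\ell_{i-1})-\wt(\ell_i).
\end{equation}
The coefficient $c_i$ depends on $\delta_i$ only, so it is known as soon as $\delta_i$ is taken.

\begin{lemma}\label{lem:lower}
From a strategy that guarantees $\lambda\in\mathbb R$ in the grid game, one can construct a digital controller of period $h$ that guarantees $\lambda$ in the tolerant semantics with perturbation $p$.
\end{lemma}

\begin{proof}
Let $\chi$ be the given strategy. Its outcomes are finite and the grid game is finitely branching. By K\"onig's lemma, their length is bounded by some $N$.

\emph{Rounding a play.} Consider a finite play under the perturbation $p$ in which every step of \Min{} has a positive delay. Let $k_i=\lfloor\tau_i/h\rfloor$. Cut the play before each step of \Min, and call the pieces \emph{phases}. Put $s_0=0$. For a phase with index set $I$, a \emph{candidate} is a vector $(s_i)_{i\in I}$ such that:
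\begin{itemize}
\item $s_i\in\{k_ih,(k_i+1)h\}$, and $s_i$ is non-decreasing in $i$;
\item $s_i=s_j$ whenever $\delta_i$ is a transition of \Max{} whose relaxed guard contains $x\leq0$, and $j$ is the index of the last reset of $x$ before $i$.
\end{itemize}
In the second item we have $\tau_j=\tau_i$. Since steps of \Min{} have positive delays, $j\in I\cup\{0\}$, so the condition concerns this phase only.

For every $\xi\in[0,1)$, the vector $s_i=h\lfloor\tau_i/h+\xi\rfloor$ is a candidate. If $\xi$ is uniformly distributed, the expectation of $s_i$ is $\tau_i$. So a candidate that maximises $\sum_{i\in I}c_is_i$ satisfies
\begin{equation}\label{eq:phase}
\sum_{i\in I}c_is_i\;\geq\;\sum_{i\in I}c_i\tau_i .
\end{equation}
The \emph{rounding} of the play keeps its transitions and uses, in each phase, the dates of the lexicographically first maximising candidate. It depends only on the $\delta_i$ and the $k_i$, and $|s_i-\tau_i|\leq h$ for all $i$. A phase that ends in $L_{\Min}$ is never extended, so its rounding is final.

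\emph{The controller.} Suppose that the play has $n$ steps and ends in $L_{\Min}$, and that its rounding is a play of the grid game conforming to $\chi$. Since $\chi$ guarantees a finite bound, it proposes some $(\delta,t)$ after this rounding. Let $a=s_n+t$. The controller proposes to take $\delta$ at date $a+h$. The corresponding delay is positive, since $\tau_n<s_n+h$.

The possible actual dates form the interval $[a+h,a+h+2p]=[a+h,a+2q-h]$. Let $\tau$ be one of them, and let $x$ be a clock last reset at index $j$. Its value at date $\tau$ is
\[
\tau-\tau_j=\tau^*-s_j,\qquad\text{where }\tau^*=\tau+s_j-\tau_j\in[a,a+2q].
\]
This is the value that $x$ has at date $\tau^*$ after the rounded play. As the proposal of $\chi$ is legal, every constraint of the guard on $x$ holds. So the proposal of the controller is legal.

\emph{Roundings conform to $\chi$.} We show, by induction on the number of phases, that the rounding of every finite play conforming to the controller is a play of the grid game conforming to $\chi$. Consider the last phase. If it begins with a step $n+1$ of \Min{} as above, then $|s_{n+1}-\tau_{n+1}|\leq h$ gives $s_{n+1}\in[a,a+2q]$. This is a legal answer to the proposal of $\chi$, and $s_{n+1}\geq s_n$. The other steps belong to \Max. Their rounded delays are non-negative multiples of $h$. Rounding changes the value of a clock by at most $2h$, so a constraint relaxed by $2p$ still holds when it is relaxed by $2p+2h=2q$. Constraints $x\leq0$ hold by the definition of candidates. This completes the induction.

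It follows that the controller always has a proposal and that its outcomes have at most $N$ steps. It therefore makes finitely many different observations, and is a finite table. Each outcome ends with \Max{} stuck or in a target. In the second case, we sum~\eqref{eq:phase} over the phases and use~\eqref{eq:abel}. The weight of the outcome is at most that of its rounding, which is at most $\lambda$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:all}.

\begin{proof}[Proof of Corollary~\ref{cor:prec}]
Write $D(p,p')$ for the output of Theorem~\ref{thm:all}. For $k\geq1$ with $k\eta\leq M$, if $D(k\eta,(k+1)\eta)\leq\lambda$ then $\mathsf{prec}(\lambda)\geq k\eta$, and otherwise $\mathsf{prec}(\lambda)\leq(k+1)\eta$. These exponentially many tests locate $\mathsf{prec}(\lambda)$ in an interval of length $2\eta$.

For hardness we use countdown games, which are \EXP-complete~\cite{JSL08}. Such a game has edges $(s,d,s')$ with $d\geq1$, an initial state and a goal $c\geq1$. In state $s$, the first player picks the label $d$ of some outgoing edge, and the second picks an edge $(s,d,s')$. The first player wins if the sum of the labels becomes exactly $c$.

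We use two clocks $x,y$, zero weights and a large enough $M$. From a location $s$, \Min{} can move to $(s,d)$ under the guard $y\leq1\wedge x\leq4c$, or to the target under the guard $y\leq1\wedge4c-1\leq x\leq4c+1$. From $(s,d)$, \Max{} moves to a successor $s'$ under the guard $y=4d$ and resets $y$. If the first player loses, \Max{} wins by meeting his guards exactly, so $\mathsf{prec}(0)=0$. If she wins, she does so within $c$ rounds. For $p\leq1/(4c)$, the clock $x$ then stays within $1/2$ of four times the sum of the labels at the start of each round, and \Min{} wins by always proposing the delay $0$. So $\mathsf{prec}(0)\geq1/(4c)$.

For the second item, take rationals $0<p_1<p_2\leq p\leq p_3<p_4$. Then
\[
\tVal^{p_1}\leq D(p_1,p_2)\leq\tVal^p\leq D(p_3,p_4)\leq\tVal^{p_4}.
\]
At a point of continuity, the two computed bounds converge to $\tVal^p$ as $p_1$ and $p_4$ tend to $p$. Finally, a monotone function has at most countably many discontinuities.
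\end{proof}

\section{Letting the perturbation vanish}\label{sec:limit}

Let $\G^\circ$ be obtained from $\G$ by making all constraints of \Min{} strict and all constraints of \Max{} non-strict. In particular, equalities become unsatisfiable for \Min. Let $\Val^\circ_\G$ be the value of $\G^\circ$ in the exact semantics, where a stuck \Max{} yields $-\infty$ as in the tolerant semantics. It is the ordinary exact value from every configuration from which \Max{} can never become stuck.

\begin{theorem}\label{thm:limit}
For every WTG $\G$ and every configuration $\kappa$,
\[
\lim_{p\to0^+}\tVal^p_\G(\kappa)=\Val^\circ_\G(\kappa).
\]
Moreover, let $\kappa$ be a non-target configuration with $\Val^\circ_\G(\kappa)>-\infty$. For a step of $\G^\circ$ from $\kappa$ to $\kappa'$, of weight $w$, consider the inequality
\begin{equation}\label{eq:sub}
\Val^\circ_\G(\kappa)\leq w+\Val^\circ_\G(\kappa').
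\end{equation}
It holds for every step if $\kappa$ belongs to \Min, and for at least one step if $\kappa$ belongs to \Max.
\end{theorem}

\begin{proof}
Let $\chi$ guarantee $\lambda$ in the tolerant semantics with perturbation $p$. In $\G^\circ$, let \Min{} play $(\delta,t+p)$ whenever $\chi$ proposes $(\delta,t)$. The midpoint of the interval satisfies the strict guard, and the moves of \Max{} in $\G^\circ$ satisfy his relaxed guards. So every outcome is an outcome of $\chi$ or ends with \Max{} stuck. Hence $\Val^\circ_\G\leq\tVal^p$ for all $p>0$.

For the converse, define
\[
U(\ell,\nu)=\limsup_{p\to0^+,\ \nu'\to\nu}\tVal^p(\ell,\nu'),
\]
where $\nu'=\nu$ is allowed. Then $U\geq\lim_{p\to0^+}\tVal^p$, and $U=0$ on targets. We first prove the second statement with $U$ in place of $\Val^\circ_\G$.

Let $\kappa=(\ell,\nu)$ with $U(\kappa)>-\infty$. Choose $p_k\to0^+$, $\nu_k\to\nu$ and reals $\lambda_k\to U(\kappa)$ such that $\lambda_k<\tVal^{p_k}(\ell,\nu_k)$.

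Suppose that $\ell\in L_{\Max}$. Under the perturbation $p_k$, \Max{} has a step from $(\ell,\nu_k)$, of some weight $w_k$ and leading to some $\kappa'_k$, such that
\begin{equation}\label{eq:k}
\lambda_k\leq w_k+\tVal^{p_k}(\kappa'_k).
\end{equation}
Indeed, otherwise \Min{} could guarantee $\lambda_k$ whatever step he chose. Delays are bounded, so along a subsequence these steps use the same transition $\delta$ and their delays converge to some $t$. The valuation $\nu+t$ satisfies the non-strict guard of $\delta$, so $(\delta,t)$ is a step of $\G^\circ$. Let $w$ be its weight and $\kappa'$ its endpoint. Then $w_k\to w$ and $\kappa'_k\to\kappa'$, and~\eqref{eq:k} gives $U(\kappa)\leq w+U(\kappa')$.

Suppose that $\ell\in L_{\Min}$, and let $(\delta,t)$ be any step of $\G^\circ$ from $\kappa$. Its guard is strict, so for large $k$ the proposal $(\delta,t)$ is legal from $(\ell,\nu_k)$ under $p_k$. Some actual delay in $[t,t+2p_k]$ satisfies~\eqref{eq:k}, since otherwise \Min{} could guarantee $\lambda_k$. These delays tend to $t$, and we conclude as before.

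Now fix a strategy of \Min{} in $\G^\circ$ and a configuration $\kappa$ with $U(\kappa)>-\infty$. Let \Max{} always use the step found above. Along the resulting outcome, the sum of the accumulated weight and of $U$ never decreases. So $U$ stays above $-\infty$ and \Max{} is never stuck. If a target is reached, the weight is at least $U(\kappa)$. Otherwise the payoff is $+\infty$. Therefore
\[
U\leq\Val^\circ_\G\leq\lim_{p\to0^+}\tVal^p\leq U,
\]
which proves both statements.
\end{proof}

\begin{corollary}\label{cor:closed}
If $\G$ is non-blocking and the guards of \Max{} are non-strict, then $\rVal_\G=\Val_{\G^\circ}=\lim_{p\to0^+}\tVal^p_\G$.
\end{corollary}

\begin{proof}
The plays of $\G^\circ$ are plays of $\G$, and \Max{} has the same moves in both. So $\G^\circ$ is non-blocking, and the first paragraph of the previous proof applies to the conservative semantics. Hence $\Val_{\G^\circ}\leq\rVal^p_\G\leq\tVal^p_\G$ for all $p>0$, and Theorem~\ref{thm:limit} concludes.
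\end{proof}

In the game of Proposition~\ref{prop:obstacle}, we thus have $\mathsf{prec}(-1)>0$ if and only if the machine halts. So the approximation in Corollary~\ref{cor:prec} cannot be replaced by an exact computation.

Strict guards for \Max{} are a real difficulty, as the next example shows.

\begin{remark}\label{rem:counter}
Consider the following game with two clocks. First \Max{} resets $y$ under the guard $0<x<1$, so that $x-y=d$ for some $d>0$. Then, under the guard $x\leq2$, \Min{} either moves to the target or enters a loop. In the loop, \Max{} resets $x$ when $x=3$, waits in a location of weight $-1$ until $y=3$, resets $y$, and returns to \Min. All other weights are $0$. Each turn of the loop has weight $-d$, so $\rVal=-\infty$. Once the first guard is closed, \Max{} chooses $d=0$ and the value is $0$. In particular, the inequality of Theorem~\ref{thm:transfer} can be strict.
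\end{remark}

\section{One-clock and almost-divergent weighted timed games}\label{sec:classes}

We now prove Theorem~\ref{thm:transfer}. The task is to show that, in the classes it lists, \Min{} cannot amplify a tiny deviation of \Max{} as she does in Remark~\ref{rem:counter}.

\smallskip
\noindent\textbf{The region game.}
We use the regions of $[0,M]^\X$~\cite{AD94}. A region $r$ is convex and relatively open, and we write $\overline r$ for its closure. Its \emph{box} is the conjunction of the constraints $x=c$ and $c<x<c+1$ that it satisfies.

The \emph{region game} $\RG$ has locations $(\ell,r)$. For every transition $(\ell,g,Y,\ell')$ of $\G$ and every time successor $r'$ of $r$ that satisfies $g$, it has a transition from $(\ell,r)$ to $(\ell',r'[Y:=0])$, which resets $Y$ and is guarded by the box of $r'$. We keep only the locations reachable from $(\ell_0,\{\mathbf 0\})$, and call their set $Q$. Weights and owners are inherited from $\G$, except that locations of \Max{} with no outgoing transition are given to \Min. We define
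\[
\hG=\RG^\circ .
\]

A play \emph{follows} a path of $\RG$ if its valuations, before and after each delay, lie in the regions prescribed by the path. Every path is followed by some play. A cycle of $\RG$ is \emph{positive}, \emph{non-negative}, \emph{null} or \emph{negative} if all plays following it have weight at least $1$, at least $0$, exactly $0$, or at most $-1$, respectively.

The game $\G$ is \emph{divergent} if every cycle is positive or negative. It is \emph{almost-divergent} if, in each strongly connected component (SCC) of $\RG$, either all cycles are positive or null, or all cycles are negative or null. This is the characterisation given in~\cite{BMR23}. It is \emph{time-bounded} if the durations of the exact plays from $(\ell_0,\mathbf 0)$ are bounded. To treat almost-divergent games and games with non-negative weights together, we use a class that contains both.

\begin{definition}
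A WTG is \emph{half-divergent} if, in each SCC of $\RG$, either all cycles are non-negative, or all cycles are negative or null.
\end{definition}

We need the following description of the delays between two regions.

\begin{lemma}\label{lem:affine}
Let $r'$ be a time successor of $r$. There are affine functions $a\leq b$ on $\overline r$ such that, for all $\nu\in\overline r$ and $t\geq0$:
\begin{enumerate}
\item $\nu+t$ satisfies the non-strict box of $r'$ if and only if $a(\nu)\leq t\leq b(\nu)$, and in that case $\nu+t\in\overline{r'}$;
\item if $a(\nu)<t<b(\nu)$, then the box of $r'$ contains no equality and $\nu+t$ satisfies it;
\item if $\nu\in r$ and $t=(1-\xi)a(\nu)+\xi b(\nu)$ with $0<\xi<1$, then $\nu+t\in r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the non-strict box as $\bigwedge_x l_x\leq x\leq u_x$, and put
\[
a(\nu)=\max\big(0,\max_x(l_x-\nu(x))\big),\qquad b(\nu)=\min_x(u_x-\nu(x)).
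\]
This gives the equivalence in item~1, and item~2. The order between the terms is constant on $r$. So each of $a$ and $b$ coincides with one term on $r$, and by continuity on $\overline r$.

Let $\nu\in r$. Delays preserve the differences between clocks, so the delays that lead to $r'$ are those that lead to its box. They form a non-empty interval with endpoints $a(\nu)$ and $b(\nu)$. This proves item~3. The inequality $a\leq b$ and the end of item~1 follow by continuity.
\end{proof}

Call a configuration $((\ell,r),\nu)$ of $\hG$ \emph{consistent} if $\nu\in\overline r$. By Lemma~\ref{lem:affine}, steps of $\hG$ preserve consistency, and \Max{} is never stuck in a consistent configuration. From now on we consider only such configurations. We write $U$ for $\Val_{\hG}$, which coincides with $\Val^\circ_{\RG}$ on them.

Let $\hat\rho$ be a finite play of $\hG$ along a path $\pi$, and let $\sigma$ be a play following $\pi$. For $0<\theta<1$, we write $(1-\theta)\hat\rho+\theta\sigma$ for the play whose valuations and delays are the corresponding convex combinations. This play follows $\pi$, because a proper convex combination of a point of $\overline r$ and a point of $r$ lies in $r$. Its weight is $(1-\theta)\wt(\hat\rho)+\theta\,\wt(\sigma)$.

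Letting $\theta$ tend to $0$, we see that the bounds on weights of cycles and on durations also hold for the plays of $\hG$. A cycle of the region game of $\hG$ projects to a cycle of $\RG$, and an SCC projects into an SCC. So $\hG$ inherits divergence, almost-divergence and time-boundedness from $\G$. It has the same clocks and weights. This proves the last sentence of Theorem~\ref{thm:transfer}.

\begin{lemma}\label{lem:easy}
For every WTG, $\rVal_\G\leq\Val_{\hG}$.
\end{lemma}

\begin{proof}
Let $\chi$ guarantee $\lambda$ in the tolerant semantics of $\RG$ with perturbation $p$. \Min{} can use $\chi$ in the conservative semantics of $\G$, by annotating the play with its regions. Her proposals are legal, since each of them stays within a region that satisfies the guard. The play never enters a configuration of $\G$ where \Max{} is stuck, since in $\RG$ this is a dead end of \Min. So every outcome reaches a target, with weight at most $\lambda$. Hence $\rVal^p_\G\leq\tVal^p_{\RG}$, and Theorem~\ref{thm:limit} concludes.
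\end{proof}

\smallskip
\noindent\textbf{Imitating the closed guards.}
For the converse inequality, \Max{} would like to play in $\G$ as he does in $\hG$. He cannot use the boundaries of regions, so he stays close to them. An interval of delays that has length zero in $\hG$ then becomes a short interval in $\G$, and he uses the perturbation to keep \Min{} out of it.

\begin{lemma}\label{lem:shadow}
Suppose that $\Val_{\hG}>-\infty$. Let $p>0$ and $0<\theta<\min(1,2p/M)$. Every strategy of \Min{} in the conservative semantics of $\G$ with perturbation $p$ has an outcome
\[
\rho=(1-\theta)\hat\rho+\theta\sigma,
\]
where $\hat\rho$ is a play of $\hG$ all of whose steps satisfy~\eqref{eq:sub}, and $\sigma$ is a play following the same path of $\RG$. The three plays start from the valuation $\mathbf 0$.
\end{lemma}

\begin{proof}
We build the three plays together. Suppose that they have reached the location $(\ell,r)$, with valuations $\hat\nu\in\overline r$ in $\hat\rho$, $\mu\in r$ in $\sigma$, and $\nu=(1-\theta)\hat\nu+\theta\mu\in r$ in $\rho$. By~\eqref{eq:sub}, $U$ is above $-\infty$ at the end of $\hat\rho$. If $\rho$ is already maximal, we stop.

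If $\ell\in L_{\Max}$, then \Max{} is not stuck in $\G$, so he owns $(\ell,r)$. Theorem~\ref{thm:limit} provides a step of $\hG$ satisfying~\eqref{eq:sub}. Let $\hat t$ be its delay and $r'$ the region of its guard. Choose $t'$ with $\mu+t'\in r'$. We extend $\hat\rho$, $\sigma$ and $\rho$ by this transition, with delays $\hat t$, $t'$ and $t=(1-\theta)\hat t+\theta t'$. Since $\hat\nu+\hat t\in\overline{r'}$, we have $\nu+t\in r'$, so the step is legal in $\G$.

If $\ell\in L_{\Min}$, the strategy proposes a transition $\delta$ and an interval $J$ of length $2p$. For each time successor $r'$ of $r$, let $a_{r'}$ and $b_{r'}$ be given by Lemma~\ref{lem:affine}. The intervals $[a_{r'}(\nu),b_{r'}(\nu)]$ cover $J$. Call $r'$ \emph{thin} if $a_{r'}(\hat\nu)=b_{r'}(\hat\nu)$. As these functions are affine, the intervals of the thin regions have total length
\[
\theta\sum_{r'\text{ thin}}\big(b_{r'}(\mu)-a_{r'}(\mu)\big)\;\leq\;\theta M\;<\;2p .
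\]
So $J$ contains an interior point of the interval of some region $r'$ that is not thin. Write this point as $f(\nu)$, where $f=(1-\xi)a_{r'}+\xi b_{r'}$ and $0<\xi<1$. \Max{} picks it as the actual delay.

By item~3 of Lemma~\ref{lem:affine}, $\nu+f(\nu)\in r'$. So $r'$ satisfies the guard of $\delta$, and $\RG$ has a corresponding transition. We extend $\hat\rho$ and $\sigma$ by this transition, with delays $f(\hat\nu)$ and $f(\mu)$. The first is a step of $\hG$ by item~2, because $r'$ is not thin. The second goes through $r'$ by item~3. Since $f$ is affine, the convex combination is preserved.
\end{proof}

It remains to bound the contribution of $\sigma$. For half-divergent games we use the next lemma. Its first part is a variant of the kernel property of~\cite{BJM15,BMR23}. Call a transition of $\RG$ \emph{lossy} if it lies in an SCC that contains a negative cycle, but lies on no null cycle.

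\begin{lemma}\label{lem:lossy}
Let $\G$ be half-divergent. Items 1 and~2 below hold for the plays that follow a path of $\RG$, and for the plays of $\hG$.
\begin{enumerate}
\item If a lossy transition occurs $m+1$ times in a play, with $m\geq1$, then some factor of the play has weight at most $-m$.
\item A finite play with $k$ occurrences of lossy transitions has weight at least $-(k+1)(|Q|+1)\We$.
\item There is a constant $K$ such that all finite values of $U$ lie in $[-K,K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle through a lossy transition is negative. This gives item~1.

We claim that a cycle with no lossy transition is non-negative. We need only consider an SCC containing a negative cycle, where all cycles are negative or null. There, null cycles are closed under concatenation. They are also closed under rotation. Indeed, if $\pi\pi'$ were null and $\pi'\pi$ negative, a play following $(\pi\pi')^{n+1}=\pi(\pi'\pi)^n\pi'$ would have weight $0$ and also weight at most $|\pi\pi'|\We-n$, for every $n$. Consequently, inserting a null cycle into a null cycle gives a null cycle.

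Let $\delta_1\cdots\delta_k$ be a cycle of this SCC with no lossy transition. Each $\delta_i$ starts a null cycle $\delta_i\pi_i$. By repeated insertion, $\delta_1\cdots\delta_k\,\pi_k\cdots\pi_1$ is null. Its two halves are cycles of the SCC, so neither of them is negative. This proves the claim.

Every path is a concatenation of cycles and of at most $|Q|$ single transitions: cut it at the last visit to its first location, take one transition, and repeat. So a play with no lossy transition has weight at least $-|Q|\We$. Item~2 follows.

For item~3, consider the region abstraction of the consistent configurations of $\hG$. It is a finite game, with $N$ vertices say, whose strategies can be played in $\hG$. Let $Z$ be the set of vertices from which \Min{} can force a visit to a target. She can then do so within $N$ steps. So $U\leq N\We$ on $Z$, and $U=+\infty$ elsewhere.

Consider the B\"uchi game on $Z$ in which \Min{} wants to stay in $Z$ and take infinitely many lossy transitions. It is positionally determined. Where \Min{} wins it, item~1 shows that she can make the accumulated weight fall below any given bound. She then reaches a target with an additional weight at most $N\We$. So $U=-\infty$ there.

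Elsewhere in $Z$, \Max{} has a positional winning strategy. While the play stays in $Z$, this strategy allows at most $N$ lossy transitions, since otherwise \Min{} could repeat a cycle containing one. If the play leaves $Z$, \Max{} can avoid the targets forever. By item~2, $U\geq-(N+1)(|Q|+1)\We$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $U_0=\Val_{\hG}$. By Lemma~\ref{lem:easy}, it remains to show that $\rVal^p_\G\geq U_0$ for every $p>0$. We may assume that $U_0>-\infty$.

Fix a strategy of \Min{} that guarantees some $\lambda\in\mathbb R$ under $p$. For a small $\theta$, take the plays $\rho,\hat\rho,\sigma$ of Lemma~\ref{lem:shadow}. Then $\rho$ reaches a target and $\wt(\rho)\leq\lambda$. So $\hat\rho$ also reaches a target, where $U=0$. By~\eqref{eq:sub}, $U$ is finite all along $\hat\rho$, and a factor of $\hat\rho$ from $\kappa$ to $\kappa'$ has weight at least $U(\kappa)-U(\kappa')$. In particular, $\wt(\hat\rho)\geq U_0$.

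\emph{Half-divergent games.} By item~3 of Lemma~\ref{lem:lossy}, every factor of $\hat\rho$ has weight at least $-2K$. By item~1, each lossy transition occurs at most $2K+1$ times in $\hat\rho$, hence also in $\sigma$. By item~2, $\wt(\sigma)\geq-C$ for a constant $C$ that depends only on $\G$. So $\lambda\geq(1-\theta)U_0-\theta C$.

\emph{Time-bounded games.} Let $T$ be the bound on durations. The plays $\hat\rho$ and $\sigma$ use the same transitions, so their weights differ by at most $2T\Wl$. So $\lambda\geq U_0-2\theta T\Wl$.

\emph{One-clock games.} After a reset, the three valuations in the proof of Lemma~\ref{lem:shadow} are all equal to $0$. The construction can therefore continue with any smaller parameter, and we use $\theta/2^j$ after the $j$th reset. Cut the plays after each reset. Each piece lasts at most $M$ time units. So on the piece with parameter $\theta/2^j$, the weights of $\rho$ and $\hat\rho$ differ by at most $2M\Wl\,\theta/2^j$. Summing over $j\geq0$ gives $\lambda\geq U_0-4\theta M\Wl$.

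In each case, letting $\theta$ tend to $0$ yields $\lambda\geq U_0$. Hence $\rVal^p_\G\geq U_0$.
\end{proof}

The proof also yields strategies. In these classes, $\rVal_\G=\lim_{p\to0^+}\tVal^p_{\RG}$. Given a rational $\lambda>\rVal_\G$, we run the algorithm of Theorem~\ref{thm:all} on $\RG$ with $p=2^{-k}$ and $p'=2p$, for increasing $k$, until $D\leq\lambda$. This terminates. As in Lemma~\ref{lem:easy}, the resulting controller guarantees $\lambda$ in the conservative semantics of $\G$ with perturbation $p$.

\section{Conclusion}

For one-clock, divergent and almost-divergent games, the robust value is an exact value in a game of the same class, so the known algorithms apply to it. For unrestricted games, the trade-off between cost and precision can be computed in exponential time, up to any error on the precision, provided that the guards of the environment are uncertain too. Proposition~\ref{prop:obstacle} shows that neither this proviso nor the error can be removed.

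Some questions remain. Theorem~\ref{thm:transfer} gives the limit of $\rVal^p$, but not the symbolic description for small $p$ that~\cite{MPR24} obtains in the divergent case. In particular, we do not know how to compute $\rVal^p$ exactly for a one-clock game and a fixed $p$. It would also be useful to extend the rounding of Section~\ref{sec:grid} to several weights at once, where no single rounding is the worst for all of them.

\begin{thebibliography}{99}

\bibitem{ABM04} R.~Alur, M.~Bernadsky, and P.~Madhusudan. Optimal reachability for weighted timed games. In \emph{ICALP}, 2004.

\bibitem{AD94} R.~Alur and D.~L. Dill. A theory of timed automata. \emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BP87} G.~Barles and B.~Perthame. Discontinuous solutions of deterministic optimal stopping time problems. \emph{RAIRO Mod\'elisation Math\'ematique et Analyse Num\'erique}, 21(4), 1987.

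\bibitem{BBBR07} P.~Bouyer, T.~Brihaye, V.~Bruy\`ere, and J.-F. Raskin. On the optimal reachability problem of weighted timed automata. \emph{Formal Methods in System Design}, 31(2), 2007.

\bibitem{BBM06} P.~Bouyer, T.~Brihaye, and N.~Markey. Improved undecidability results on weighted timed automata. \emph{Information Processing Letters}, 98(5), 2006.

\bibitem{BCFL04} P.~Bouyer, F.~Cassez, E.~Fleury, and K.~G. Larsen. Optimal strategies in priced timed game automata. In \emph{FSTTCS}, 2004.

\bibitem{BJM15} P.~Bouyer, S.~Jaziri, and N.~Markey. On the value problem in weighted timed games. In \emph{CONCUR}, 2015.

\bibitem{BLMR06} P.~Bouyer, K.~G. Larsen, N.~Markey, and J.~I. Rasmussen. Almost optimal strategies in one clock priced timed games. In \emph{FSTTCS}, 2006.

\bibitem{BMS13} P.~Bouyer, N.~Markey, and O.~Sankur. Robust weighted timed automata and games. In \emph{FORMATS}, 2013.

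\bibitem{BCR14} R.~Brenguier, F.~Cassez, and J.-F. Raskin. Energy and mean-payoff timed games. In \emph{HSCC}, 2014.

\bibitem{BBR05} T.~Brihaye, V.~Bruy\`ere, and J.-F. Raskin. On optimal timed strategies. In \emph{FORMATS}, 2005.

\bibitem{BGHM17} T.~Brihaye, G.~Geeraerts, A.~Haddad, and B.~Monmege. Pseudopolynomial iterative algorithm to solve total-payoff games and min-cost reachability games. \emph{Acta Informatica}, 54(1), 2017.

\bibitem{BMR23} D.~Busatto-Gaston, B.~Monmege, and P.-A. Reynier. Optimal controller synthesis for timed systems. \emph{Logical Methods in Computer Science}, 19(1), 2023.

\bibitem{DDMR08} M.~De~Wulf, L.~Doyen, N.~Markey, and J.-F. Raskin. Robust safety of timed automata. \emph{Formal Methods in System Design}, 33, 2008.

\bibitem{Fra99} M.~Fr\"anzle. Analysis of hybrid systems: an ounce of realism can save an infinity of states. In \emph{CSL}, 1999.

\bibitem{GKMT15} S.~Guha, S.~N. Krishna, L.~Manasa, and A.~Trivedi. Revisiting robustness in priced timed games. In \emph{FSTTCS}, 2015.

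\bibitem{GO24} Q.~Guilmant and J.~Ouaknine. Inapproximability in weighted timed games. In \emph{CONCUR}, 2024.

\bibitem{GOVW25} Q.~Guilmant, J.~Ouaknine, I.~Vialard, and A.~Wuttke. (Un)decidability of two-clock weighted timed games. arXiv:2507.10550.

\bibitem{HMP92} T.~A. Henzinger, Z.~Manna, and A.~Pnueli. What good are digital clocks? In \emph{ICALP}, 1992.

\bibitem{JSL08} M.~Jurdzi\'nski, J.~Sproston, and F.~Laroussinie. Model checking probabilistic timed automata with one or two clocks. \emph{Logical Methods in Computer Science}, 4(3), 2008.

\bibitem{LLTW14} K.~G. Larsen, A.~Legay, L.-M. Traonouez, and A.~Wasowski. Robust synthesis for real-time systems. \emph{Theoretical Computer Science}, 515, 2014.

\bibitem{MPR22} B.~Monmege, J.~Parreaux, and P.-A. Reynier. Decidability of one-clock weighted timed games with arbitrary weights. In \emph{CONCUR}, 2022.

\bibitem{MPR24} B.~Monmege, J.~Parreaux, and P.-A. Reynier. Synthesis of robust optimal real-time systems. In \emph{MFCS}, 2024.

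\bibitem{Puri00} A.~Puri. Dynamical properties of timed automata. \emph{Discrete Event Dynamic Systems}, 10, 2000.

\bibitem{SBMR13} O.~Sankur, P.~Bouyer, N.~Markey, and P.-A. Reynier. Robust controller synthesis in timed automata. In \emph{CONCUR}, 2013.

\bibitem{Via26} I.~Vialard. Deciding the value of two-clock almost non-Zeno weighted timed games. In \emph{CSL}, 2026.

\bibitem{VO26} I.~Vialard and J.~Ouaknine. Approximating the value of time-bounded weighted timed games. arXiv:2610.21487, 2026.

\end{thebibliography}
\end{document}
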